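\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Stationary second order mean field games]{On regular and singular solutions of some stationary second order mean field games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study stationary second order Mean Field Games on a bounded domain of $\R^d$, with Neumann conditions and Hamiltonians of growth $|\cdot|^{q'}$, where $q'=q/(q-1)$. M\'esz\'aros and Silva obtained solutions with continuous and positive density when $q>d$. With a density constraint, we obtain such solutions for every $q\ge2$ and $d\ge3$, without monotonicity of the coupling. Without the constraint, we show that this extension is false. For every $\alpha>0$ and every large even $d$, there is a smooth Hamiltonian, with Hessian close to the identity, for which the system with coupling $m^\alpha$ has no solution with bounded density. This disproves the conjectured smoothness of solutions for increasing power couplings and Hamiltonians of quadratic growth.
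\end{abstract}
\maketitle

\section{Introduction}
This article deals with the ergodic Mean Field Game (MFG) system of Lasry and Lions \cite{LL},
\begin{equation}\label{M1}\tag{MFG$_1$}
\left\{\begin{array}{ll}
-\Delta u+H(\cdot,\nabla u)+\lambda=f(x,m)&\text{in }\Om,\\[2pt]
-\Delta m-\diver(m\nabla_\xi H(\cdot,\nabla u))=0&\text{in }\Om,\\[2pt]
\nabla u\cdot n=(\nabla m+m\nabla_\xi H(\cdot,\nabla u))\cdot n=0&\text{on }\partial\Om,\\[2pt]
\int_\Om m=1,\quad m>0.&
\end{array}\right.
\end{equation}
Here $\Om\subset\R^d$ is a bounded domain with outward normal $n$. The unknowns are the density $m$ of the players, the value function $u$ and the ergodic constant $\lambda$. The Hamiltonian $H(x,\xi)$ is convex in $\xi$ and grows like $|\xi|^{q'}$. If the density may not exceed a given function $\kappa$, as proposed in \cite{San}, a pressure $p$ appears:
\begin{equation}\label{M2}\tag{MFG$_2$}
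\left\{\begin{array}{ll}
-\Delta u+H(\cdot,\nabla u)-p+\lambda=f(x,m)&\text{in }\Om,\\[2pt]
-\Delta m-\diver(m\nabla_\xi H(\cdot,\nabla u))=0&\text{in }\Om,\\[2pt]
\nabla u\cdot n=(\nabla m+m\nabla_\xi H(\cdot,\nabla u))\cdot n=0&\text{on }\partial\Om,\\[2pt]
\int_\Om m=1,\quad 0<m\le\kappa,\quad p\ge0,\quad \operatorname{spt}p\subseteq\{m=\kappa\}.&
\end{array}\right.
\end{equation}

M\'esz\'aros and Silva \cite[Theorems 3.2 and 3.3]{MS18} solved both systems, with $m$ continuous and positive in $\ov\Om$, for couplings that need not be monotone and may grow arbitrarily fast. They assume $q>d$, that is, $q'<d/(d-1)$. For $q\le d$, their earlier paper \cite{MS15} treats the constrained problem with $H=|\xi|^{q'}/q'$, $\kappa=1$ and non-decreasing $f$. There, $m$ is not shown to be continuous or positive, a second multiplier appears, and the support condition holds only in a weak sense.

For \eqref{M1} with $q\le d$, most of the work concerns $f=m^\alpha$. Classical solutions were found for $\alpha<q/(d-q)$ in \cite{Cir16}; see \cite{CCV} for non-monotone couplings. Using maximal regularity for Hamilton--Jacobi equations \cite{CG}, Goffi and Pediconi \cite{GP} reached $\alpha<q/(d-2-q)$ in convex domains and on closed manifolds. Kong \cite{Kong} treated the endpoint exponent for $H=|\xi|^{q'}$ with $q'>2$. For $H=\frac12|\xi|^2$, the Hopf--Cole transform gives smoothness for all $\alpha$ and $d$ \cite{CLLP}. Whether a bound on $\alpha$ is ever needed has remained open. The recent survey \cite{Gof} proves that none is needed for Hamiltonians of quadratic growth when $d=2$, and conjectures the same in every dimension.

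We show that the two systems behave differently when the condition $q>d$ is dropped.

For \eqref{M2}, Theorem \ref{thm:A} replaces $q>d$ by $q\ge2$. Thus all Hamiltonians of at most quadratic growth are allowed, in any dimension $d\geq3$. The density is continuous and positive, and $u$ is bounded. We ask more of the data than \cite{MS18} does: the coupling is local and bounded on bounded sets, and $\kappa$ is Lipschitz. The key step is to test the first equation with $(\kappa-m)\Phi'(u)$, which removes the pressure, and the second with $\Phi(u)$. We combine this with Stampacchia's method \cite{Sta} and with Kato class estimates in the spirit of \cite{AS,CZ}.

For \eqref{M1}, Theorem \ref{thm:B} shows that no such extension exists, and that the conjecture above is false. For any $\alpha>0$ and any large even $d$, we find a smooth Hamiltonian, with $D^2_{\xi\xi}H$ as close to the identity as we wish, for which the equilibrium density behaves like $|x|^{-2/\alpha}$. Near the singularity $H$ does not depend on $x$. We borrow the $O(N)\times O(N)$ symmetry from the theory of minimal cones \cite{BDG}. The idea of fitting the convex nonlinearity to a homogeneous solution comes from counterexamples in the calculus of variations such as \cite{SY}. Our solution is a perturbation of an explicit profile corresponding to $d=\infty$.

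Section \ref{s2} collects the assumptions and some linear estimates. Sections \ref{s3} and \ref{s4} are devoted to \eqref{M2} and \eqref{M1}, respectively. The appendix contains the linear lemma behind the construction of Section \ref{s4}.

\section{Preliminary results}\label{s2}
Throughout, $d\ge3$ and $\Om$ is bounded, open and connected, with $C^{1,1}$ boundary. We write $\Om_r(x)=\Om\cap B_r(x)$, and $C$ denotes a constant that may change from line to line. Let $q\ge2$. In Sections \ref{s2} and \ref{s3} we assume the following.
\begin{itemize}
\item[(A1)] $H$ is measurable in $x$, convex and differentiable in $\xi$, and
\[C^{-1}|\xi|^{q'}-C\le H(x,\xi)\le C|\xi|^{q'}+C.\]
\item[(A2)] $\kappa$ is Lipschitz, $\min_{\ov\Om}\kappa>0$ and $\int_\Om\kappa>1$.
\item[(A3)] $f$ is a Carath\'eodory function, bounded on $\Om\times[0,\max\kappa]$.
\end{itemize}
The equations of \eqref{M2}, with their boundary conditions, mean that for all $\phi\in C^1(\ov\Om)$
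\[
\int_\Om\nabla u\cdot\nabla\phi+\big(H(\cdot,\nabla u)+\lambda-f(\cdot,m)\big)\phi=\int_{\ov\Om}\phi\,dp,\qquad
\int_\Om\big(\nabla m+m\nabla_\xi H(\cdot,\nabla u)\big)\cdot\nabla\phi=0 .
\]
For \eqref{M1} we take $p=0$.

The conjugate $H^*(x,\cdot)$ is strictly convex and grows like $|\eta|^q$. Hence
\[H_j(x,\xi):=\max_{|\eta|\le j}\{\eta\cdot\xi-H^*(x,\eta)\}\]
is convex, $j$-Lipschitz and $C^1$ in $\xi$, and the maximizer is $b=\nabla_\xi H_j(x,\xi)$. It follows that, for $0\le R\le j$ and with $C$ independent of $j$,
\begin{equation}\label{Hj}
R|\xi|-C(1+R^q)\le H_j\le H,\qquad b\cdot\xi-H_j\ge-C,\qquad |b|\le C(1+|\xi|^{q'-1}).
\end{equation}
Moreover, $H_j=H$ and $\nabla_\xi H_j=\nabla_\xi H$ wherever $|\nabla_\xi H|\le j$.

Let $G(x,y)$ be the Green function of $-\Delta+1$ with Neumann conditions, and set $G\nu(x)=\int G(x,y)\,d\nu(y)$. We use the following classical facts (see e.g. \cite{Mir}). The kernel is symmetric, $G1=1$, both $G$ and $\nabla_yG$ are continuous on $\ov\Om\times\ov\Om$ off the diagonal, and
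\begin{equation}\label{G}
C^{-1}|x-y|^{2-d}\le G(x,y)\le C|x-y|^{2-d},\qquad|\nabla_yG(x,y)|\le C|x-y|^{1-d}.
\end{equation}
If $w\in W^{1,1}$ satisfies $\int\nabla w\cdot\nabla\phi+w\phi=\int\phi\,d\nu+\int\Psi\cdot\nabla\phi$ for all $\phi\in C^1(\ov\Om)$, then $w=G\nu+\int\nabla_yG\cdot\Psi\,dy$ a.e. Also, $G$ maps bounded sets of measures into compact subsets of $W^{1,1}(\Om)$.

\begin{lemma}\label{lem:pot}
Let $\nu\ge0$ be a finite measure on $\ov\Om$. Then $G\nu$ is lower semicontinuous. If $G\nu(x)<\infty$, then $G\nu(x)$ is the limit of the means of $G\nu$ over $\Om_r(x)$ as $r\to0$. Moreover, for $0<2r\le\rho$,
\[
\int_{\Om_r(x)}\frac{|\nabla G\nu(y)|}{|x-y|^{d-1}}\,dy\le C\int_{B_\rho(x)}G(x,z)\,d\nu(z)+Cr\rho^{1-d}\nu(\ov\Om).
\]
\end{lemma}
\begin{proof}
The first assertion is Fatou's lemma. The second follows by dominated convergence, since the mean of $G(\cdot,z)$ over $\Om_r(x)$ is at most $CG(x,z)$. For the third, use \eqref{G} and Fubini's theorem. The integral $\int_{B_r(x)}|x-y|^{1-d}|y-z|^{1-d}dy$ is at most $C|x-z|^{2-d}$ for all $z$, and at most $Cr\rho^{1-d}$ if $|x-z|\ge\rho$.
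\end{proof}

\begin{lemma}[Stampacchia]\label{lem:sta}
Let $z\in W^{1,1}(\Om)$ and $A_l=\{z>l\}$. If $|A_0|\le|\Om|/2$ and $\int_{A_l}|\nabla z|\le D|A_l|$ for all $l\ge0$, then $z\le CD|A_0|^{1/d}$.
\end{lemma}
\begin{proof}
By the Sobolev--Poincar\'e inequality, $Y(l)=\int(z-l)_+$ satisfies $Y\le CD|A_l|^{1+1/d}=CD(-Y')^{1+1/d}$. Integrating this inequality shows that $Y$ vanishes for $l\ge CD|A_0|^{1/d}$.
\end{proof}

\section{The system with density constraints}\label{s3}
\subsection{Estimates for the truncated Hamiltonians}
In this subsection the constants do not depend on $j$.

\begin{proposition}\label{prop:j}
There are constants $K,C_*,\bar R\ge1$ such that, for all large $j$, system \eqref{M2} with Hamiltonian $H_j$ has a solution $(m,u,p,\lambda)$ with $m\in W^{1,s}$ for all $s<\infty$, $\int u=0$, and the following properties.
\begin{itemize}
\item[(i)] $|\lambda|+p(\ov\Om)+\|u\|_{W^{1,1}}+\|H_j(\cdot,\nabla u)\|_{L^1}\le C$.
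\item[(ii)] $u\ge-C$, and $w=e^{-Ku}$ satisfies $-\Delta w+w+w|\nabla u|^2\le C_*$ weakly, against non-negative test functions in $C^1(\ov\Om)$.
\item[(iii)] If $\varphi\in W^{2,\infty}(\Om)$, $\nabla\varphi\cdot n\ge0$ on $\partial\Om$ and $\bar R\le R\le j$, then
\[R\int_{\{u>\varphi\}}|\nabla(u-\varphi)|\le C\int_{\{u>\varphi\}}\big(R^q+|\nabla\varphi|^2+|\Delta\varphi|\big).\]
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: penalization.} For $\tau>0$, replace $p$ by $(m-\kappa)_+/\tau$ and $f$ by $f(x,\min\{m_+,\kappa\})$, which is bounded. We use two standard facts (see \cite[Chapter II]{Ben} and \cite{Cir15}). The ergodic Neumann problem with a Lipschitz Hamiltonian and a bounded right-hand side has a unique solution $(u,\lambda)\in W^{2,s}\times\R$ with $\int u=0$, which depends continuously on the right-hand side in $L^s$. The Fokker--Planck equation with a drift bounded by $j$ has a unique solution of mass one, which is positive in $\ov\Om$ and bounded in $W^{1,s}$ in terms of $j$ and $s$. Schauder's theorem in $C(\ov\Om)$ therefore gives a solution of the penalized system. We set $b=\nabla_\xi H_j(\cdot,\nabla u)$ and write $H_j$ for $H_j(\cdot,\nabla u)$.

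\emph{Step 2: integral bounds.} Let $\hat\kappa=\kappa/\int\kappa$. Test the first equation with $m$ and with $\hat\kappa$, and the second with $u$. This gives
\[\lambda=\int m\,(b\cdot\nabla u-H_j+f+p)=\int\hat\kappa\,(f+p-H_j)-\int\nabla\hat\kappa\cdot\nabla u .\]
By \eqref{Hj},
\[\int(m-\hat\kappa)p+\int(\hat\kappa H_j+\nabla\hat\kappa\cdot\nabla u)\le C.\]
On $\{p>0\}$ we have $m-\hat\kappa\ge\min(\kappa-\hat\kappa)>0$. For large $j$, the second integrand is at least $C^{-1}(|H_j|+|\nabla u|)-C$. Thus (i) holds uniformly in $\tau$.

\emph{Step 3: lower bound.} Since $q'\le2$, we can fix $K\geq1$ with $H\le(K-1)|\xi|^2+C$. Then
\[-\Delta w=Kw\,(H_j+\lambda-f-p-K|\nabla u|^2)\le Kw\,(C-|\nabla u|^2).\]
Hence $w\le C\,Gw$, and \eqref{G} gives, for any $L>0$,
\[\max w\le Ce^{KL}+C\,|\{u<-L\}|^{2/d}\max w.\]
By (i), the last term can be absorbed for a fixed large $L$. This proves (ii) for the penalized system.

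\emph{Step 4: upper level sets.} Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,0]$ and $\Phi'\le1$. Put
\[z=u-\varphi,\qquad \mu=\|(m-\kappa)_+\|_\infty,\qquad\varrho=\kappa+\mu-m\ge0.\]
Test the second equation with $\Phi(z)$ and the first with $\varrho\,\Phi'(z)$. Since $\Phi''\ge0$ and $\nabla z\cdot n\le0$,
\begin{align*}
\int\Phi'(z)(\nabla\kappa+mb)\cdot\nabla z&=\int\Phi'(z)\nabla\varrho\cdot\nabla z\le\int\nabla(\varrho\,\Phi'(z))\cdot\nabla z\\
&\le\int\varrho\,\Phi'(z)\,(f+p-\lambda-H_j+\Delta\varphi).
\end{align*}
We have $\varrho p\le\mu p$, and convexity gives $b\cdot\nabla z\ge H_j-H_j(\cdot,\nabla\varphi)$. As $m+\varrho=\kappa+\mu$, we obtain for $\mu\le1$
\begin{equation}\label{key}
\int\Phi'(z)\big(\kappa H_j-C|\nabla u|\big)\le C\int\Phi'(z)\big(1+|\nabla\varphi|^2+|\Delta\varphi|\big)+C\mu .
\end{equation}

\emph{Step 5: $\tau\to0$ with $j$ fixed.} Along a subsequence, $m$ converges uniformly and weakly in $W^{1,s}$, $u$ converges in $W^{1,1}$, and $p$ converges weakly as a measure. Since $\int(m-\kappa)_+\le C\tau$, we have $\mu\to0$. The limit satisfies $m\le\kappa$ and $\int(\kappa-m)\,dp=0$, and it solves \eqref{M2} with Hamiltonian $H_j$. Properties (i) and (ii) pass to the limit, the latter by Fatou's lemma. Inequality \eqref{key} holds in the limit with $\mu=0$. Letting $\Phi'$ increase to the indicator of $(0,\infty)$ and using \eqref{Hj}, we get (iii).
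\end{proof}

From now on $(m_j,u_j,p_j,\lambda_j)$ denotes this solution, and $b_j=\nabla_\xi H_j(\cdot,\nabla u_j)$.

\begin{proposition}\label{prop:b}
We have $|u_j|\le C$, $m_j\ge1/C$ and
\begin{equation}\label{K}
\sup_{x\in\ov\Om}\int_\Om\left(\frac{|\nabla u_j(y)|^2}{|x-y|^{d-2}}+\frac{|\nabla u_j(y)|}{|x-y|^{d-1}}\right)dy\le C.
\end{equation}
\end{proposition}
\begin{proof}
By (i) there is $L\le C$ with $|\{u_j>L\}|\le|\Om|/2$. Apply (iii) with $R=\bar R$ and constant functions $\varphi\ge L$. Lemma \ref{lem:sta} gives $u_j\le C$. By (ii) we can then write
\begin{equation}\label{nu}
C_*-e^{-Ku_j}=G\nu_j\quad\text{a.e.},\qquad\nu_j\ge C^{-1}|\nabla u_j|^2dy,\qquad\nu_j(\ov\Om)\le C.
\end{equation}
By lower semicontinuity, $G\nu_j\le C_*$ everywhere. Now \eqref{K} follows from \eqref{G} and Lemma \ref{lem:pot}, with $r$ the diameter of $\Om$.

Let $\ell=\log m_j$. Testing the second equation with $\phi/m_j$ gives
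\[\int\nabla\ell\cdot\nabla\phi=\int(|\nabla\ell|^2+b_j\cdot\nabla\ell)\phi-\int b_j\cdot\nabla\phi.\]
Since $|b_j|\le C(1+|\nabla u_j|)$, estimate \eqref{K} yields
\[\ell\ge G\ell-\tfrac14G|b_j|^2-\int|\nabla_yG|\,|b_j|\,dy\ge G\ell-C.\]
The set $E=\{m_j\ge1/(2|\Om|)\}$ has measure at least $1/(2\max\kappa)$. So, at a minimum point $x$ of $\ell$, we have $\vartheta:=\int_EG(x,y)\,dy\ge1/C$ and
\[\min\ell\ge(1-\vartheta)\min\ell-\vartheta\log(2|\Om|)-C.\]
Hence $\ell\ge-C$.
\end{proof}

\subsection{Existence of solutions of the Mean Field Game system}
By (i), after passing to a subsequence, $u_j\to u$ in $W^{1,1}$ and $\nabla u_j\to\nabla u$ a.e.

\begin{lemma}\label{lem:c}
We have $\nabla u_j\to\nabla u$ in $L^{q'}$, and
\begin{equation}\label{Kato}
\lim_{r\to0}\ \limsup_{j\to\infty}\ \sup_{x\in\ov\Om}\int_{\Om_r(x)}\frac{|b_j(y)|}{|x-y|^{d-1}}\,dy=0 .
\end{equation}
If $q=2$, then $u\in C(\ov\Om)$.
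\end{lemma}
\begin{proof}
By \eqref{K}, $\nabla u_j$ is bounded in $L^2$. If $q>2$, this gives the convergence in $L^{q'}$. In that case $|b_j|\le\tau|\nabla u_j|+C_\tau$ for every $\tau>0$, so \eqref{Kato} follows from \eqref{K}. Assume now that $q=2$.

\emph{Step 1: $u_j$ converges in $L^\infty$ to a continuous function.} Fix $x_0\in\ov\Om$ and a small $\tau>0$. By \eqref{K},
\[\sum_{i\ge0}2^{i(d-1)}\int_{\Om_{2^{-i}}(x_0)}|\nabla u_j|\le C.\]
Consider the first $\lceil\tau^{-d-1}\rceil$ dyadic radii below $\tau$. By Poincar\'e's inequality, for one of them, say $r$, there is a constant $l$ with $|l|\le C$ and
\begin{equation}\label{mean}
\int_{\Om_r(x_0)}|u_j-l|\le C\tau^{d+1}r^d .
\end{equation}
Note that $r\ge r_\tau$, where $r_\tau>0$ depends only on $\tau$.

Choose $\rho\in C^{1,1}(\ov\Om)$ with $\nabla\rho\cdot n=-1$ on $\partial\Om$, and set
\[\varphi=l+\tau+C_1r^{-2}|x-x_0|^2e^{-C_0\rho}.\]
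By the exterior ball condition, $\nabla\varphi\cdot n\ge0$ for a suitable $C_0=C_0(\Om)$. Fix $C_1$, independent of $\tau$ and $j$, so that $\varphi\ge u_j$ outside $B_r(x_0)$. In $\Om_r(x_0)$ we have $|\nabla\varphi|^2+|\Delta\varphi|\le Cr^{-2}$, and \eqref{mean} gives $|\{u_j>\varphi\}|\le C(\tau r)^d$. For $j\ge1/r_\tau$, apply (iii) with $R=1/r$ to $\varphi$ plus non-negative constants. Lemma \ref{lem:sta}, with $D=C/r$, gives $u_j\le\varphi+C\tau$. Thus $u_j\le l+C\tau$ in $\Om_{\tau r}(x_0)$.

On the other hand, $w=e^{-Ku_j}$ is an $H^1$ subsolution of the Neumann problem $-\Delta w\le C_*$. The local maximum principle and \eqref{mean} give
\[w\le e^{-Kl}+C\tau^{d+1}+Cr^2\quad\text{in }\Om_{r/2}(x_0),\]
so $u_j\ge l-C\tau$ there. Hence, for $j\ge1/r_\tau$, the essential oscillation of $u_j$ on every set $\Om_{\tau r_\tau}(x_0)$ is at most $C\tau$. Since $u_j\to u$ in $L^1$, the claim follows.

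\emph{Step 2: convergence of the gradients.} By (i), $|\int\nabla u_j\cdot\nabla\phi|\le C\|\phi\|_\infty$ for $\phi\in C^1(\ov\Om)$, and so for $\phi\in H^1\cap L^\infty$. Therefore $\|\nabla(u_i-u_j)\|_2^2\le C\|u_i-u_j\|_\infty\to0$.

\emph{Step 3: proof of \eqref{Kato}.} The measures in \eqref{nu} converge weakly to a measure $\nu$ with $G\nu=v:=C_*-e^{-Ku}$ a.e. As $v$ is continuous, Lemma \ref{lem:pot} shows that $G\nu=v$ everywhere and that $G\nu_j\le v+o(1)$ uniformly in $\ov\Om$. The kernel $G_L=\min\{G,L\}$ is continuous, so $G_L\nu_j\to G_L\nu$ uniformly as $j\to\infty$. By Dini's theorem, $G_L\nu\to v$ uniformly as $L\to\infty$. Thus
\[\lim_{L\to\infty}\limsup_{j\to\infty}\sup_{\ov\Om}\,(G-G_L)\nu_j=0.\]
We have $G\le2(G-G_L)$ in a neighbourhood of the diagonal that depends only on $L$. So \eqref{Kato} follows from the inequality in Lemma \ref{lem:pot}.
\end{proof}

\begin{theorem}\label{thm:A}
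Let $d\ge3$ and $q\ge2$, and assume {\rm(A1)--(A3)}. Then \eqref{M2} has a solution $(m,u,p,\lambda)$, where $p$ is a finite measure on $\ov\Om$ and
\[m\in W^{1,q}(\Om)\cap C(\ov\Om),\qquad\min_{\ov\Om}m>0,\qquad u\in H^1(\Om)\cap L^\infty(\Om).\]
\end{theorem}
\begin{proof}
We have $m_j=Gm_j-\int\nabla_yG\cdot m_jb_j\,dy$. Split the last integral with a continuous cut-off at distance $r$ from the diagonal. For fixed $r$, the far part and $Gm_j$ are bounded and equicontinuous. The near part is small by \eqref{Kato}. Hence a subsequence of $m_j$ converges uniformly to some $m$ with $1/C\le m\le\kappa$.

By Lemma \ref{lem:c}, \eqref{Hj} and Vitali's theorem,
\[H_j(\cdot,\nabla u_j)\to H(\cdot,\nabla u)\ \text{ in }L^1,\qquad b_j\to\nabla_\xi H(\cdot,\nabla u)\ \text{ in }L^q.\]
The $L^q$ estimate for the Neumann problem gives $\|\nabla m_j\|_q\le C\|m_jb_j\|_q\le C$. We may also assume that $\lambda_j\to\lambda$ and $p_j\rightharpoonup p$. Both equations then pass to the limit, and $\int(\kappa-m)\,dp=\lim\int(\kappa-m_j)\,dp_j=0$.
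\end{proof}

\section{The system without density constraints}\label{s4}
Fix $\alpha>0$ and $\delta\in(0,1/4)$, and set
\[d=2N,\qquad\e=\frac1N,\qquad k=\frac1\alpha,\qquad a=\frac1{20},\qquad c=\frac a\alpha,\qquad s=\frac{1+a}{a\delta}>1.\]
Until the end of Subsection \ref{ss41}, and in the appendix, the constants $C$ depend only on $\alpha$ and $\delta$.

\subsection{Homogeneous solutions}\label{ss41}
Let $S=\operatorname{diag}(I_N,-I_N)$ and, for $x\ne0$,
\[t=|x|^2,\qquad\zeta=\zeta(x)=\frac{Sx\cdot x}{|x|^2}\in[-1,1],\qquad\omega=1-\zeta^2.\]
We look for a solution in $\R^d\setminus\{0\}$ of
\begin{equation}\label{hom}
-\Delta u+H(\nabla u)=m^\alpha,\qquad\diver\big(\nabla m+m\nabla H(\nabla u)\big)=0
\end{equation}
of the form
\begin{equation}\label{ans}
u=c\,(U(\zeta)-\log t),\qquad m=(4Nc/t)^kM(\zeta),\qquad H(\xi)=|\xi|^2h(\zeta(\xi)).
\end{equation}
Here $h(\sigma)=\frac12(1+\delta\sigma)+g(\sigma)$, and the small function $g$ is one of the unknowns.

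The vectors $e_1=\nabla\log t$ and $e_2=\nabla\zeta$ are orthogonal, and
\[|e_1|^2=4/t,\qquad|e_2|^2=4\omega/t,\qquad Se_1=\zeta e_1+e_2,\qquad Se_2=\omega e_1-\zeta e_2.\]
For functions $\rho,J$ of $\zeta$ and any $\beta\in\R$,
\[\diver\big(t^{-\beta}(\rho e_1+Je_2)\big)=4t^{-\beta-1}\big((N-1-\beta)\rho+\omega J'-N\zeta J\big).\]
Put $v=U'$, so that $\nabla u=c(ve_2-e_1)$. Since $\nabla H(\xi)=2(h-\sigma h')\xi+2h'S\xi$ with $\sigma=\zeta(\xi)$, we find $\nabla H(\nabla u)=c(Re_1+Te_2)$, where
\begin{align*}
\sigma&=\sigma(\zeta,v)=\frac{\zeta-2\omega v-\zeta\omega v^2}{1+\omega v^2},\\
R&=-1+\delta(\omega v-\zeta)-2g(\sigma)+2(\sigma+\omega v-\zeta)\,g'(\sigma),\\
T&=v-\delta(1+\zeta v)+2v\,g(\sigma)-2\big(1+(\sigma+\zeta)v\big)\,g'(\sigma).
\end{align*}
With $\cD=\e\omega\frac d{d\zeta}-\zeta$, system \eqref{hom} becomes the following system for $z=(v,M,J)$:
\begin{equation}\label{ode}
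\mathcal E(z,g):=\begin{pmatrix}
\cD v+M^\alpha-1+\e\big(1-c(1+\omega v^2)h(\sigma)\big)\\[2pt]
M'-J+cMT\\[2pt]
\cD J+\big(1-(1+k)\e\big)M(cR-k)
\end{pmatrix}=0 .
\end{equation}

For $\e=0$ and $g=0$ this reduces to
\[M^\alpha=1+\zeta v,\qquad \zeta M'/M=c(\delta v-M^\alpha)-k.\]
In terms of $W=M^{-\alpha}$ we get the linear equation $\zeta^2W'=(a\delta+\zeta)W+a\zeta-a\delta$. It has the smooth solution
\[W=1-\zeta Y,\qquad Y(\zeta)=\begin{cases}s,&\zeta\le0,\\ s-s\,e^{2a\delta s-a\delta/\zeta},&\zeta>0.\end{cases}\]
Since $Y\le s$ everywhere and $Y\le0$ for $\zeta\ge1/(2s)$, we have $W\ge1/2$ on $[-1,1]$. We obtain a solution $z_0\in C^\infty[-1,1]$ of the limit system:
\[v_0=Y/W,\qquad M_0=W^{-k},\qquad J_0=M_0'+cM_0T_0.\]
Here and below, $\sigma_0,R_0,T_0$ are the values of $\sigma,R,T$ at $v=v_0$ and $g=0$. At $\zeta=0$,
\begin{equation}\label{at0}
M_0=1,\qquad v_0=s,\qquad v_0'=s^2,\qquad\sigma_0=-\frac{2s}{s^2+1},\qquad\sigma_0'=\Big(\frac{s^2-1}{s^2+1}\Big)^2>0 .
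\end{equation}

Linearizing \eqref{ode} at this solution, while keeping $\e$ in $\cD$, leads to the operator
\[\cL(z,g)=\big(\cD v+eM,\ \ M'-J+\ell_2,\ \ \cD J+\ell_3\big),\]
where $e=\alpha M_0^{\alpha-1}$ and
\begin{align*}
\ell_2&=cT_0M+cM_0\big[(1-\delta\zeta)v+2v_0g-2(1+(\sigma_0+\zeta)v_0)g'\big],\\
\ell_3&=(cR_0-k)M+cM_0\big[\delta\omega v-2g+2(\sigma_0+\omega v_0-\zeta)g'\big].
\end{align*}
In these formulas $g$ and $g'$ are evaluated at $\sigma_\e(\zeta):=\sigma(\zeta,v_\e(\zeta))$, with $v_\e$ given by the next lemma.

\begin{lemma}\label{lem:app}
There are $z_1,z_2,z_3\in C^\infty([-1,1];\R^3)$ such that $z_\e=(v_\e,M_\e,J_\e)=\sum_{i=0}^3\e^iz_i$ satisfies $\|\mathcal E(z_\e,0)\|_\infty\le C\e^4$ for small $\e$.
\end{lemma}
\begin{proof}
At order $\e^i$ we must solve $\cL(z_i,0)=\phi_i$, with $\cD$ replaced by $-\zeta$ and with $\phi_i$ smooth and already known. The first two equations express $M$ and $J$ in terms of $v$. The third then reads
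\[\zeta^2v'-A(\zeta)v=\phi,\]
where $A$ and $\phi$ are smooth and $A(0)=a\delta>0$. This equation has a formal power series solution at $0$. By Borel's lemma we may therefore assume that $\phi$ vanishes to infinite order at $0$.

On each side of $0$, the homogeneous equation has a solution $E$ comparable to $|\zeta|^{A'(0)}e^{-a\delta/\zeta}$. Put
\[v(\zeta)=E(\zeta)\int_{\zeta_*}^\zeta\frac{\phi(y)}{y^2E(y)}\,dy,\]
with $\zeta_*=0$ if $\zeta<0$ and $\zeta_*=1$ if $\zeta>0$. The quotient $E(\zeta)/E(y)$ is bounded on the range of integration, and it is $O(e^{-a\delta/(4\zeta)})$ when $y\ge2\zeta>0$. So $v=O(|\zeta|^i)$ for all $i$. By the equation the same holds for all derivatives of $v$, and $v$ is smooth.
\end{proof}

To pass from $z_\e$ to an exact solution we need a right inverse of $\cL$ that grows only polynomially in $N$. This is where the unknown $g$ is used. Lemma \ref{lem:lin} in the appendix provides a linear map $\mathcal S:r\mapsto(z,g)$, defined on $C([-1,1];\R^3)$, such that $\cL\mathcal Sr=r$ and
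\begin{equation}\label{S}
\|z\|_\infty+\|g\|_{C^1}+\e\|g\|_{C^2}\le C\e^{-1/2}\|r\|_\infty .
\end{equation}

\begin{proposition}\label{prop:hom}
For all large $N$ there is $g\in C_c^\infty(-1,1)$, with $\|g\|_{C^2}\le C\e^{3/2}$, such that \eqref{hom} has a solution of the form \eqref{ans} which is smooth in $\R^d\setminus\{0\}$ and has $\min M>0$.
\end{proposition}
\begin{proof}
Write $\mathcal E(z_\e+z,g)=\cL(z,g)+\mathcal R(z,g)$. We look for a fixed point of $r\mapsto-\mathcal R(\mathcal Sr)$ in the ball $\|r\|_\infty\le\e^3$. For $(z,g)=\mathcal Sr$ with $r$ in this ball, \eqref{S} gives
\[\|z\|_\infty+\|g\|_{C^1}\le C\e^{5/2},\qquad\|g\|_{C^2}\le C\e^{3/2}.\]
Let $\Gamma$ and $\Gamma_\e$ be the values of $(g,g')$ at $\sigma(\zeta,v_\e+v)$ and at $\sigma_\e$. The terms $\cD v$, $M'-J$ and $\cD J$ cancel in $\mathcal R-\mathcal R(0,0)$, and $z_\e-z_0=O(\e)$. Hence $\mathcal R$ is the sum of two terms. The first is a function of $(\zeta,v,M,\Gamma)$ with Lipschitz constant $C\e$ in $(v,M,\Gamma)$. The second is linear in $\Gamma-\Gamma_\e$, with bounded coefficients. So, for $(\tilde z,\tilde g)=\mathcal S\tilde r$ with $\tilde r$ in the same ball,
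\begin{align*}
\|\mathcal R(z,g)-\mathcal R(\tilde z,\tilde g)\|_\infty
&\le C\e\big(\|z-\tilde z\|_\infty+\|g-\tilde g\|_{C^1}\big)\\
&\quad+C\|\tilde g\|_{C^2}\|z-\tilde z\|_\infty+C\|z\|_\infty\|g-\tilde g\|_{C^2}\\
&\le C\e^{1/2}\|r-\tilde r\|_\infty .
\end{align*}
Since $\|\mathcal R(0,0)\|_\infty\le C\e^4$, the contraction principle applies for small $\e$.

We obtain a solution of \eqref{ode} with $v,J\in C[-1,1]\cap C^1(-1,1)$ and $0<M\in C^1[-1,1]$. If $g\in C^i$ with $i\ge2$, then \eqref{ode} shows that the solution is $C^i$ in $(-1,1)$, and Lemma \ref{lem:lin} gives $g\in C^{i+1}$. So $g$ is smooth.

The functions $u$ and $m$ are $C^1$ in $\R^d\setminus\{0\}$. They solve \eqref{hom} classically off the two subspaces $\{\zeta=\pm1\}$, which have codimension $N\ge2$. Hence they solve it weakly in $\R^d\setminus\{0\}$. As $\nabla u\ne0$, elliptic regularity shows that they are smooth there.
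\end{proof}

\subsection{Non-existence of solutions with bounded density}
\begin{theorem}\label{thm:B}
Let $\alpha>0$ and $\delta\in(0,1/4)$. There is $d_0(\alpha,\delta)$ with the following property. For every even $d\ge d_0$ and every domain $\Om\subset\R^d$ as in Section \ref{s2} with $0\in\Om$, there is a Hamiltonian $H\in C^\infty(\ov\Om\times\R^d)$ of the form
\[H(x,\xi)=H_*(\xi)+B(x)\cdot\xi-V(x),\qquad(1-2\delta)I\le D^2H_*\le(1+2\delta)I,\]
where $B$ and $V$ vanish near $0$, such that the following holds for \eqref{M1} with $f(x,m)=m^\alpha$.
\begin{itemize}
\item[(i)] There is a solution $(\bar m,\bar u,0)\in H^1\times H^1\times\R$, smooth in $\ov\Om\setminus\{0\}$, such that $\bar m$ is comparable to $|x|^{-2/\alpha}$ and $\bar u=-\frac1{10\alpha}\log|x|+O(1)$.
\item[(ii)] There is no solution with $u\in H^1(\Om)$ and $m\in H^1(\Om)\cap L^\infty(\Om)$. In particular, there is no classical solution.
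\end{itemize}
\end{theorem}
\begin{proof}
Take $u,m,g$ from Proposition \ref{prop:hom}, with $d>4k+2$. Fix a smooth function $\psi$ with $\psi=0$ on $[0,1/2]$ and $\psi=1$ on $[1,\infty)$, and set
\[H_*(\xi)=\tfrac12|\xi|^2+\tfrac\delta2S\xi\cdot\xi+\psi(|\xi|)\,|\xi|^2g(\zeta(\xi)).\]
The Hessian of the last term has operator norm at most $C\|g\|_{C^2}$, with $C$ independent of $d$. This is less than $\delta$ for large $d$. Since $|\nabla u|\ge2c/|x|$, the pair $(u,m)$ solves \eqref{hom} with Hamiltonian $H_*$ in $B_{2c}\setminus\{0\}$. The flux of the divergence-free field $\Psi=\nabla m+m\nabla H_*(\nabla u)$ through $\partial B_r$ does not depend on $r<2c$ and is $O(r^{d-2-2k})$. Hence it is zero.

Let $r$ be so small that $B_{4r}\subset\Om\cap B_{2c}$ and $\int_{B_{2r}}m<1$. Let $\chi\in C_c^\infty(B_{2r};[0,1])$ be radial and equal to $1$ in $B_r$. Set
\[\bar u=\chi u,\qquad\bar m=\chi m+(1-\chi)m_0,\]
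where the constant $m_0>0$ is such that $\int_\Om\bar m=1$. The smooth function $\nabla\chi\cdot\Psi$ has zero integral and compact support in the annulus $\{r/2<|x|<3r\}$. It is therefore the divergence of a smooth field $Z$ with compact support in this annulus \cite[Section III.3]{Gal}. Define
\begin{align*}
B&=\frac{\chi\Psi-Z-\nabla\bar m}{\bar m}-\nabla H_*(\nabla\bar u),\\
V&=-\Delta\bar u+H_*(\nabla\bar u)+B\cdot\nabla\bar u-\bar m^\alpha .
\end{align*}
Both vanish in $B_{r/2}\setminus\{0\}$ and extend smoothly by zero. Outside $B_{3r}$ we have $B=0$, while $\bar u$, $\bar m$ and $V$ are constant. By construction, \eqref{M1} holds away from $0$ with $\lambda=0$. Since $d>4k+2$, the fields $\nabla\bar u$, $\nabla\bar m$ and $\bar m\nabla\bar u$ are in $L^2$, and $\bar m^{1+\alpha}\in L^1$. A cut-off argument shows that the equations hold weakly across the origin. This proves (i).

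For (ii) we use the Lasry--Lions argument \cite{LL}. Suppose that $(m_1,u_1,\lambda_1)$ is such a solution. Both Hamilton--Jacobi equations can be tested with $m_1\in H^1\cap L^\infty$. They can also be tested with $\bar m$: use $\min\{\bar m,L\}$, the lower bound on $H$ and monotone convergence. Both Fokker--Planck equations have fluxes in $L^2$, so they can be tested with $u_1-\bar u$. Combining these identities and using the convexity of $H$, we get
\[\int_\Om(m_1^\alpha-\bar m^\alpha)(m_1-\bar m)\le0.\]
Hence $m_1=\bar m$, which is unbounded. This is a contradiction.
\end{proof}

\begin{remark}
{\rm(i)} The construction is constant outside a small ball, so it also works on the flat torus. There, adding one idle variable covers odd dimensions. The data satisfy the hypotheses of the two-dimensional theorem of \cite{Gof}, whose conjectured extension to all dimensions is therefore false.

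{\rm(ii)} These data satisfy all the assumptions of \cite[Corollary 3.5]{MS18} except $q>d$. Theorem \ref{thm:A} applies to them for every constant $\kappa>1/|\Om|$, and Theorem \ref{thm:B} shows that $p\ne0$ however large $\kappa$ is. In \cite{MS18}, by contrast, \eqref{M1} is solved by showing that a large constraint is inactive.

{\rm(iii)} We have not estimated $d_0$. We do not settle the regularity problem for the isotropic Hamiltonians $|\xi|^{q'}$ with $q\ne2$, nor the validity of Theorem \ref{thm:A} for $q<2$.
\end{remark}

\appendix
\section{}
We construct here the right inverse used in Section \ref{s4}.

\begin{lemma}\label{lem:lin}
For all large $N$ there is a linear map $\mathcal S:r\mapsto(z,g)$ on $C([-1,1];\R^3)$ such that $\cL(z,g)=r$ and \eqref{S} holds, with
\[v,J\in C[-1,1]\cap C^1(-1,1),\qquad M\in C^1[-1,1],\qquad g\in C^2_c(-1,1).\]
Moreover, if $v$ and $M$ are $C^i$ in $(-1,1)$, then $g\in C^{i+1}$.
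\end{lemma}
\begin{proof}
\emph{Step 1: inversion of $\cD$.} Let $\langle\cdot\rangle$ denote the mean on $[-1,1]$ with weight $\omega^{N/2-1}$. We have $(\omega^{N/2}w)'=N\omega^{N/2-1}\cD w$. So, if $\phi$ is continuous and $\langle\phi\rangle=0$, the equation $\cD w=\phi$ has a solution $w=\mathcal T\phi\in C[-1,1]\cap C^1(-1,1)$. A change of variables gives, for $\zeta\ne0$,
\[\mathcal T\phi(\zeta)=-\int_0^1\frac{\phi(y)}y\,d(\tau^{N/2}),\qquad y=\operatorname{sgn}(\zeta)\sqrt{1-\omega(\zeta)\tau}.\]
Here $|y-\zeta|\le\sqrt{1-\tau}\le|y|$. Set
\[\Pi=\int_0^1(1-\tau)^{-1/2}d(\tau^{N/2})=N\int_0^1\omega^{N/2-1}d\zeta\le C\e^{-1/2}.\]
Let $\psi\ge0$ be continuous and independent of $\e$, and let $A\geq0$ be a constant. Then, uniformly in $\zeta$ as $\e\to0$,
\begin{equation}\label{T}
|\phi|\le|\zeta|\psi+A\ \Longrightarrow\ |\mathcal T\phi|\le\psi+o(1)+A\Pi,\qquad\text{and}\qquad\Pi\,\langle|\zeta|\psi\rangle\to\psi(0).
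\end{equation}

\emph{Step 2: the scheme.} By \eqref{at0}, the following holds at $\zeta=0$.
\begin{itemize}
\item The coefficient of $g'$ in $\ell_3$ is $2cs(s^2-1)/(s^2+1)\ne0$.
\item In $\ell_2-\ell_3/s$, the coefficient of $g'$ vanishes and that of $v$ is $c(1-\delta/s)\in(0,c)$.
\end{itemize}
Fix $I=[-\zeta_1,\zeta_1]\subset(-1,1)$ on which the coefficient of $g'$ in $\ell_3$ does not vanish, $\sigma_0'>0$ and $|\sigma_0|<1$. For small $\e$, the last two properties hold uniformly for $\sigma_\e$. Fix $\chi\in C_c^\infty(-\zeta_1,\zeta_1)$ equal to $1$ on $I'=[-\zeta_1/2,\zeta_1/2]$. Given $r=(r_1,r_2,r_3)$ and $y\in C[-1,1]$, we proceed as follows.
\begin{itemize}
\item[(a)] Let $M=M(0)+\int_0^\zeta y$, with $M(0)$ such that $\langle r_1-eM\rangle=0$. Let $v=\mathcal T(r_1-eM)$.
\item[(b)] For $\theta\in\R$, let $\eta$ solve on $I$ the linear first order equation obtained from $\ell_3=\theta$ by replacing $(g,g')$ with $(\eta,\eta'/\sigma_\e')$, with $\eta(0)=0$. Define $g$ by $g\circ\sigma_\e=\chi\eta$ on $I$ and $g=0$ outside $\sigma_\e(I)$. Then $\ell_3=\theta$ on $I'$.
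\item[(c)] Choose $\theta$ so that $\langle r_3-\ell_3\rangle=0$. The complement of $I'$ has exponentially small weight, so $\theta$ is uniquely determined and $|\theta|\le C\|r\|_\infty+C\e^2(\|v\|_\infty+\|M\|_\infty)$.
\item[(d)] Let $J=\mathcal T(r_3-\ell_3)$ and $\hat y=J-\ell_2+r_2$.
\end{itemize}
The map $(r,y)\mapsto\hat y$ is linear, and $\hat y=y$ implies $\cL(z,g)=r$.

\emph{Step 3: contraction.} For $\Lambda\ge1$ put
\[w=e^{\Lambda\zeta^2},\qquad\varpi=\frac w{1+\Lambda\zeta^2}.\]
The function $\varpi\ge1$ is non-decreasing in $|\zeta|$. Also $|\zeta|\varpi\le\Lambda^{-1/2}w$ and $\int_0^{|\zeta|}w\le2|\zeta|\varpi$. Let $r=0$ and $|y|\le w$. In this step $C$ does not depend on $\Lambda$, and $o(1)$ refers to $\e\to0$ with $\Lambda$ fixed.

By \eqref{T}, $|M(0)|\le(2+o(1))/\Pi$. Since $|e-\alpha|\le C|\zeta|$, a second use of \eqref{T} gives
\[|M|\le2|\zeta|\varpi+o(1),\qquad|v|\le2e\varpi+2\alpha+o(1)\le(5\alpha+C|\zeta|)\varpi .\]
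Hence $\theta=o(\e)$, and Gronwall's lemma gives $|\eta|\le C|\zeta|\varpi$ and $|\eta'|\le C\varpi$ on $I$. If $\zeta\notin I$, then $g$ and $g'$ at $\sigma_\e(\zeta)$ are bounded by $C\varpi(\zeta_1)\le C\varpi(\zeta)$. So, on the whole of $[-1,1]$,
\[|g\circ\sigma_\e|\le C|\zeta|\varpi,\qquad|g'\circ\sigma_\e|\le C\varpi,\qquad|\ell_3|\le|\theta|+C\zeta^2\varpi,\]
where the last bound uses $\ell_3=\theta$ on $I'$. By \eqref{T}, $|J|\le C|\zeta|\varpi+o(1)$. The structure of $\ell_2-\ell_3/s$ at $\zeta=0$ gives $|\ell_2|\le c|v|+C|\zeta|\varpi+o(1)$. Since $5\alpha c=1/4$,
\[|\hat y|\le\big(\tfrac14+C\Lambda^{-1/2}+o(1)\big)w\le\tfrac12w,\]
if we fix $\Lambda$ large and then take $\e$ small. These estimates also show that $\|z\|_\infty+\|g\|_{C^1}\le C\|y\|_\infty$ when $r=0$.

\emph{Step 4: conclusion.} Let now $y=0$ and let $r$ be arbitrary. Then
\[\|M\|_\infty+|\theta|\le C\|r\|_\infty,\qquad\|v\|_\infty+\|g\|_{C^1}\le C\Pi\|r\|_\infty,\]
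and $|\ell_3|\le C(1+\Pi\zeta^2)\|r\|_\infty$. Thus $\|J\|_\infty+\|\hat y\|_\infty\le C\Pi\|r\|_\infty$. By Step 3, the equation $\hat y=y$ has a unique solution, linear in $r$, and
\[\|y\|_\infty+\|z\|_\infty+\|g\|_{C^1}\le C\e^{-1/2}\|r\|_\infty.\]
On $I$, the equation $\cD v+eM=r_1$ gives $|v'|\le C\e^{-3/2}\|r\|_\infty$. Differentiating the equation for $\eta$ once yields the bound on $g''$. The same equation gives the last assertion of the lemma.
\end{proof}

\end{document}
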